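\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pa}{\mathcal P}
\newcommand{\E}{\mathcal E}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\depth}{depth}

\begin{document}

\title{Cabling sequences and volumes of tunnel number one knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cho and McCullough found the cabling sequences of the tunnels of torus knots, whose complements have volume zero. We treat arbitrary volume. From the slope and binary invariants of any tunnel we compute an integer, by pulling lattice paths tight. For every hyperbolic tunnel number $1$ knot, it equals the volume up to a universal multiplicative constant.
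\end{abstract}

\maketitle

\section*{Introduction}

A tunnel of a knot in $S^3$ is encoded by its cabling sequence, a list of rational slopes and binary digits~\cite{CM}. In~\cite{CMtorus}, Cho and McCullough determined these sequences for torus knots. They suggested that these examples of volume zero should be the key to relating cabling sequences to hyperbolic volume. Here we find that relation, with no hypothesis on the tunnel. An initial segment belonging to the middle tunnel of a torus knot contributes no volume. The rest of the sequence draws paths in the plane, in which the upper tunnels of torus knots appear as straight lines, and the volume measures how much the paths bend.

Since~\cite{CMtorus}, cabling sequences have been computed for $(1,1)$-tunnels from braid descriptions~\cite{CMsemi}, for tunnels obtained by splitting torus knots~\cite{CMsplit,CMiter}, and algorithmically from Heegaard diagrams~\cite{Ishihara}. Elzenaar~\cite{Elz} has related them to the structure of holonomy groups. On the side of volume, two-sided estimates are known for $2$-bridge knots~\cite{GF}, and there is a lower bound for closed manifolds in terms of Hempel distance~\cite{HJ}.

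The closest result is a theorem announced by Brock and Souto (see~\cite[Section~8]{Souto}), that the volume of a closed hyperbolic manifold is comparable to the pants distance of a strongly irreducible Heegaard splitting. We know of no complete published proof, so we prove the genus-$2$ case that we need. The statement is theirs, as is the use of minimal surfaces for it, and the method of counting short curves is Brock's~\cite{Brock}. Our main task is to evaluate the pants distance from the cabling sequence.

Section~\ref{sec:main} states the results and Section~\ref{sec:review} collects background. Sections~\ref{sec:paths}--\ref{sec:sum} compute the pants distance, Section~\ref{sec:volume} compares it with volume, and Section~\ref{sec:app} gives applications. Our constants come partly from a compactness argument and are not explicit.

\section{The main results}\label{sec:main}

Let $\tau$ be a tunnel of a nontrivial knot $K$, with slope invariants $m_0,\ldots,m_n$ and binary invariants $s_2,\ldots,s_n$. Write $d$ for distance in the Farey graph. The letter $C$ denotes universal constants, $A\lesssim B$ means $A\le CB$, and $A\asymp B$ means $A\lesssim B\lesssim A$.

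Cut the list $0,1,\ldots,n$ just before each $i$ with $s_i=1$. The resulting intervals are the \emph{runs}. Every slope (for $m_0=[p/q]$, use $q/p$) has odd numerator, so it has an expansion
\begin{equation}\label{eq:cf}
m=2j_1+1/(k_1+1/(2j_2+\cdots+1/(2j_l+1/k_l)\cdots))
\end{equation}
with integer $j$'s and $k$'s. A run determines a path in $\R^2-\Z^2$ as follows. A walker starts just left of $(0,0)$, facing it, and reads the slopes of the run in order.
\begin{itemize}
\item On reading $2j$, it steps sideways $j$ units to its left.
\item On reading $k$, it makes $k$ clockwise half-turns around the lattice point that it faces, continuing to face it.
\item After each slope it turns around, crosses the vertical unit strip in which it stands, and faces the lattice point of height $0$ on the far side.
\end{itemize}
Attach the ends of the path to the lattice points faced, and pull it tight, treating the lattice points as pegs. A \emph{straight piece} of the result is a segment that passes all its intermediate pegs on the same side, without winding. Divide the tight path into as few straight pieces as possible, with slopes $r_1,\ldots,r_N$.

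\begin{definition}
The \emph{cost} of the run is
\[N+d(\infty,r_1)+d(r_1,r_2)+\cdots+d(r_{N-1},r_N)+d(r_N,\infty),\]
with two modifications. For the first run we omit $d(\infty,r_1)$, and allow the path to be preceded by any path that runs along the horizontal line through its initial point, winding about pegs at will. For the last run we omit $d(r_N,\infty)$, and allow the path to be followed by any such path along the vertical line through its terminal point. We take the least value so obtained.

Let $t$ be the largest index for which $m_0,\ldots,m_t;s_2,\ldots,s_t$ is the sequence of a middle tunnel of a torus knot, as listed in~\cite[Theorem~1.1]{CMtorus} up to mirror image. Put $t=-1$ if there is none. A run is \emph{counted} if it contains an index greater than $t$. The \emph{complexity} $c(\tau)$ is the sum of the costs of the counted runs.
\end{definition}

\begin{theorem}\label{thm:main}
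There is a constant $C$ such that for every tunnel $\tau$ of every hyperbolic tunnel number $1$ knot $K$,
\[C^{-1}c(\tau)\le \vol(S^3-K)\le C\,c(\tau).\]
\end{theorem}

Here are some sample calculations. A middle tunnel of a torus knot has $c=0$. The upper tunnel of $K_{p,q}$ has slopes $2\lceil kp/q\rceil-1$ by~\cite[Theorem~1.2]{CMtorus}. After a translation, its path crosses each line $x=k$ in the gap that contains $kp/q$. Suitably prolonged, it tightens to the segment from $(0,0)$ to $(q,p)$, so $c\le1$. An interior run with slopes $5,7,9,\ldots$ has cost $7$, however long it is. An interior run with slopes $2k(2l-k)+1$, $0\le k\le 2l$, follows a parabola, and its cost grows linearly with $l$.

Let $H$ be the handlebody determined by the tunnel, $W=\overline{S^3-H}$, and $\Sigma=\partial H$. Regard $\tau$ as a disk in $H$. Let $D(\tau)$ be the least distance in the pants graph $\Pa(\Sigma)$ from a decomposition containing a meridian of $W$ to one containing either $\partial\tau$ or a separating curve disjoint from it. Since every cost is at least $1$, Theorem~\ref{thm:main} follows from the next two results.

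\begin{theorem}\label{thm:comb}
For every tunnel of a nontrivial knot, $1+D(\tau)\asymp1+c(\tau)$.
\end{theorem}

\begin{theorem}\label{thm:geom}
If $K$ is hyperbolic, then $\vol(S^3-K)\asymp1+D(\tau)$.
\end{theorem}

\section{Disks, seams, and projections}\label{sec:review}

We identify disks with their boundaries, which are called meridians. A \emph{pair} or \emph{triple} is a set of two or three disjoint nonparallel nonseparating disks. By~\cite{CM}, the pairs and triples form a tree under inclusion. Those containing a given disk form a subtree, and so do the primitive ones. The principal path of $\tau$ is a geodesic
\[\theta_{-1},\mu_0,\theta_0,\ldots,\mu_n,\theta_n,\qquad
\theta_{i-1}=\mu_i\cup\{\sigma_i\},\quad\theta_i=\mu_i\cup\{\tau_i\},\quad\tau_n=\tau,\]
which leaves the primitive subtree at $\mu_0$. No $\tau_i$ is primitive, and a nonprimitive disk meets every meridian of $W$. In the four-holed sphere $\Sigma_i=\Sigma-\mu_i$, the disk $\sigma_i$ has slope $\infty$ and $\tau_i$ has slope $m_i$. Slope $0$ is the separating disk that meets $\sigma_i$ in one arc and cuts $H$ into solid tori with linking number $0$. For $i=0$ this disk $\xi_0$ is also a meridian of $W$.

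The pairs of a run $[a,b]$ share a disk $\kappa$. For the first run, $\kappa$ is primitive. For the others, $\kappa=\tau_{a-2}$. If $b<n$ then $\kappa=\sigma_{b+1}$. The indices of the pairs containing any one disk lie in at most two runs.

We make all curves geodesic, so that they are invariant under the hyperelliptic involution $\iota$. This exchanges the two sides of each nonseparating curve. For a pair $\mu$, a \emph{$\mu$-seam} is an arc in $\Sigma-\mu$ joining its two disks, and a \emph{$\mu$-wave} is an essential arc with both ends on the same side of one disk. The \emph{slope} of such an arc is the unique nonperipheral curve of $\Sigma-\mu$ that it misses. The next lemma holds in any genus-$2$ handlebody.

\begin{lemma}\label{lem:arcs}
\begin{enumerate}
\item[(a)] If a multicurve contains or misses a $\mu$-wave, then all its $\mu$-seams have the slope of that wave.
\item[(b)] Let $\theta=\mu\cup\{x\}$ and let $\mu'$ be another pair in $\theta$. A $\mu$-seam of slope other than $x$ contains a $\mu'$-seam of slope $\theta-\mu'$.
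\item[(c)] Let $\mu,\theta,\mu',\ldots,\mu''$ be a geodesic in the tree. A meridian that misses $\mu''$ either belongs to $\theta$ or contains a $\mu$-wave of slope $\theta-\mu$, based at the disk $\theta-\mu'$.
\item[(d)] A meridian that crosses a nonseparating disk $x$ has an arc, with both ends on one side of $x$, that closes up to a meridian of the solid torus $H-x$. A curve that is not a meridian misses at most one nonseparating disk.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The wave cuts off an annulus around one boundary circle. Every seam, or its image under $\iota$, ends on this circle and so lies in the annulus.

(b) The seam crosses $x$. Take its first and last subarcs.

(c) If the meridian misses $\mu'$ and is not in $\theta$, all its arcs in $\Sigma-\theta$ are such waves. Otherwise, by induction, it has a $\mu'$-wave of slope different from $\theta-\mu'$. This wave crosses $\theta-\mu'$, and its subarc around the enclosed circle is the required wave.

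(d) Take an outermost arc. If it did not give a meridian of $H-x$, it would enclose the other side of $x$, and the two sides of $x$ would contain different numbers of endpoints. A nonmeridian missing $x$ is essential and not meridional on the solid torus $H-x$. It therefore crosses all such arcs, and all other nonseparating disks disjoint from $x$.
\end{proof}

A $\mu_i$-seam is \emph{backward} if its slope is $\sigma_i$ and \emph{forward} if its slope is $\tau_i$. By~(b), a seam at $i$ that is not forward gives backward seams at all later indices, and symmetrically. By~(c), $\tau$ has a $\mu_i$-wave of slope $\tau_i$ for $i<n$, and $\xi_0$ has one of slope $\sigma_i$ for $i>0$.

A \emph{domain} is an essential connected subsurface other than an annulus or a pair of pants. Write $d_Y$ for the distance between projections to the curve graph of a domain $Y$. ``Near'' always means within a universal distance. The distance formula \cite[Section~8]{MM}, \cite{Brock} says that for each sufficiently large $k$,
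\begin{equation}\label{eq:MM}
1+d_{\Pa}(R,R')\asymp 1+\sum_Y[d_Y(R,R')]_k ,
\end{equation}
where $[x]_k$ is $x$ if $x\ge k$ and $0$ otherwise, and the constants depend on $k$. For overlapping domains, $\min\{d_Y(R,\partial Y'),d_{Y'}(R,\partial Y)\}\le C$ by~\cite{Behrstock}. Surgery on arcs gives a coarsely Lipschitz map $\Pa(\Sigma)\to\Pa(Y)$ that coarsely preserves projections to the domains in $Y$.

The following is the genus-$2$ case of Masur and Schleimer's classification of holes~\cite[Sections~11 and~12]{MS}. Twisted $I$-bundles do not occur, since their possible bases carry no pseudo-Anosov maps.

\begin{theorem}\label{thm:MS}
Let $V$ be a genus-$2$ handlebody and $Y$ a proper domain of $\partial V$ cut by every meridian. The meridians project to a set of diameter at most $C$ in $Y$, unless $Y$ is filled by two meridians contained in it, or $Y$ is a one-holed torus and $V=Y\times I$. In the last case, the projections of each meridian to $Y\times\{0\}$ and $Y\times\{1\}$ are near each other.
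\end{theorem}

\section{Runs as lattice paths}\label{sec:paths}

Let $Z$ be the metric completion of the universal cover of $\R^2-\Z^2$. It is a CAT(0) space. We call the added points \emph{vertices}, and the lifts of primitive lattice segments \emph{edges}. The edges of a rational direction $r$ cut $Z$ into \emph{strips}, and the components of their union are \emph{spines}. Geodesics between vertices are the lifts of tight paths. Straight pieces are segments in the boundary of a strip.

Fix a run $[a,b]$ with disk $\kappa$, and put $S=\Sigma-\kappa$. Identify the boundary of the solid torus $H-\kappa$ with $\R^2/\Z^2$, so that meridians are vertical and preferred longitudes are horizontal. Then $S$ is this torus with two punctures. Keep one at $0$ and push the other around. The standard point-pushing dictionary (compare~\cite{KeLeS}) is as follows.
\begin{itemize}
\item Vertices $v$ correspond to separating curves $\xi_v$ in $S$. The curve $\xi_v$ encircles both punctures when the moving one is close to $v$. It bounds a one-holed torus $Y_v\subset S$.
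\item Spines of direction $r$ correspond to nonseparating curves of slope $r$. Such a curve misses $\xi_v$ exactly when $v$ is on the spine.
\item Strips correspond to pants decompositions by two nonseparating curves.
\end{itemize}
The other pants decompositions are the pairs $(v,r)$, consisting of $\xi_v$ and the curve of slope $r$ in $Y_v$. The triples containing $\kappa$ are the vertical strips.

We claim that the path of the run lifts to one that visits the strips $\theta_{a-1},\ldots,\theta_b$ and ends on the spine $\tau_b$. This is a version of the translation between slopes and braids in~\cite{CMsemi}. Pushing a puncture around a meridian changes the linking number of the two sides of $\xi_v$ by $1$, and pushing it around a preferred longitude does not change it. So we may take the height of $v$ to be this linking number.

Suppose that the walker is in the strip $\theta_{i-1}$, facing the vertex of height $0$ on the spine of $\mu_i-\{\kappa\}$. That vertex is the disk of slope $0$. A sidestep is the Dehn twist about slope $\infty$, acting by $m\mapsto m+2$. A half-turn is the half-twist about slope $0$, acting by $1/m\mapsto1/m+1$. The signs agree, because the strip reached by a half-turn is adjacent to the vertex reached by a sidestep. They are the same at every step, because the walker's frames differ by orientation-preserving maps, and a global change of sign only reflects the path. So~\eqref{eq:cf} leads to the strip $\theta_i$, proving the claim.

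The path of the first run starts at $\xi_0$. The horizontal spine through this vertex is the nonseparating meridian $\delta_0$ of $W$ that misses $\kappa$. It does not meet the spine $\tau_b$, since $\tau_b$ is not primitive. Distinct vertical spines are also disjoint, so $N\ge1$ for every run.

Let $X$ be the graph whose vertices are the $(v,r)$. Join $(v,r)$ to $(v,r')$ when $d(r,r')=1$, and to $(v',r)$ when $[v,v']$ is a straight piece of direction $r$. By the dictionary, $X$ is quasi-isometric to $\Pa(S)$. For $x=(v,r)$ and $x'=(v',r')$, let $\eta(x,x')$ be the path in $X$ that follows $[v,v']$ edge by edge and changes direction along Farey geodesics. Put
\[\cost(x,x')=N+d(r,r_1)+\cdots+d(r_N,r'),\]
using the straight pieces of $[v,v']$. These paths are modeled on the preferred paths of Dowdall, Durham, Leininger, and Sisto~\cite{DDLS}.

\begin{proposition}\label{prop:cost}
$\cost(x,x')\asymp d_X(x,x')$.
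\end{proposition}

\begin{proof}
Clearly $d_X\le\cost$. We will show, for any three vertices of $X$, that
\begin{enumerate}
\item[(1)] each of the three paths $\eta$ lies near the union of the other two, and
\item[(2)] each of the three costs is at most $C$ times $1$ plus the sum of the other two.
\end{enumerate}
By~(1) and Bowditch's criterion~\cite[Proposition~3.1]{Bowditch}, $\eta(x,x')$ is at bounded Hausdorff distance from a geodesic. It is therefore covered by $d_X(x,x')$ subpaths whose ends are a bounded distance apart. By~(2) each of these has bounded cost, and the proposition follows.

Delete the common initial segments of the three geodesics in $Z$. If nothing is left, (1) and~(2) follow from hyperbolicity of the Farey graph. Otherwise three sides $A_1,A_2,A_3$ remain, with paths $\eta_1,\eta_2,\eta_3$. They bound a Euclidean polygon with no vertices inside, and with angles at least $\pi$ except at its three corners. Triangulate it by edges. The directions of each triangle form a Farey triangle, so each triangle determines a bounded subset of $X$. No diagonal has both ends on one side, since geodesics are unique.

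The triangles with a given apex and with bases on a given side are therefore consecutive. Call them a \emph{fan}. Its edge vectors $p_0,\ldots,p_k$ from the apex satisfy $p_{i-1}+p_{i+1}=n_ip_i$ with $n_i\ge2$, so they are the convergents of a Hirzebruch--Jung continued fraction. Hence they lie near a Farey geodesic from $p_0$ to $p_k$, and at most $C\,d(p_0,p_k)$ of the $n_i$ exceed $2$. The base of the fan bends only where $n_i>2$, and by Farey distance at most $2$. So its cost is $\lesssim1+d(p_0,p_k)$.

For~(1), consider a triangle with base on $A_1$ and apex $u$ on $A_2$. It is near $\eta_1$. Between the two boundary edges at $u$ lie the edges of its fan, followed by those of at most one fan to $A_3$. By hyperbolicity, the directions of the triangle are near the latter fan, or near the Farey geodesic joining the two boundary directions. So the triangle is also near $\eta_2\cup\eta_3$. At most one triangle has no boundary edge, and it is adjacent to others. Thus every triangle is near two of the paths.

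Conversely, the Farey graph is a quasi-tree, so a geodesic in it lies near any path with the same ends. Hence a point of $\eta_1$ over an interior vertex of $A_1$ is near a triangle. Over a corner it is near a triangle or another path, and over a deleted segment it is near another path. This proves~(1).

For~(2), let $\beta$ be $A_2\cup A_3$, shortened by the diagonal (if any) that cuts off the triangles not meeting $A_1$. This diagonal shares a triangle with an edge of $A_2\cup A_3$, so the cost of $\beta$ is controlled. Regard the first and last edges of $\beta$ as edges from $\beta$ to $A_1$. Every other edge of $\beta$ is the base of a triangle with apex on $A_1$.

The apexes opposite a straight piece of $\beta$ lie on the far boundary of one strip. So they span a parallel straight piece of $A_1$, possibly a point. The rest of $A_1$ consists of the bases of fans at the bends of $\beta$. The extreme edges of such a fan are equal or adjacent in the Farey graph to the two directions of $\beta$ at its apex. The estimate for fans now gives~(2).
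\end{proof}

For a nonseparating curve $e\subset S$, let $\E(e)\subset\Pa(S)$ consist of the decompositions containing $e$ or a separating curve that misses $e$. We have shown that
\begin{equation}\label{eq:run}
\text{cost of }[a,b]\ \asymp\ 1+d_{\Pa(S)}(\theta_{a-1},\theta_b),
\end{equation}
where $\theta_{a-1}$ is replaced by $\E(\delta_0)$ for the first run, and $\theta_b$ by $\E(\tau)$ for the last.

\section{Middle tunnels and the number of runs}\label{sec:count}

Suppose that $H=F\times I$, where $F$ is a one-holed torus, and put $F_j=F\times\{j\}$. An \emph{$F$-triple} is one whose disks have the form $(\text{arc})\times I$. The $F$-triples and their pairs form a subtree, dual to the Farey graph of $F$. An interval of indices is a \emph{product interval} if its triples $\theta_i$ are all $F$-triples for a single $F$.

\begin{lemma}\label{lem:overlap}
Suppose that a multicurve $\gamma$ has both backward and forward seams at every index of an interval $J$. Then $J$ is covered by three product intervals and a bounded number of runs.
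\end{lemma}

\begin{proof}
Let $k\in J$. Two backward and two forward seams form a cycle through the four holes of $\Sigma_k$, cutting it into two $\iota$-invariant quadrilaterals. Every arc of $\gamma$ in $\Sigma_k$ is parallel to one of these seams, or is a \emph{$y$-diagonal}, joining the two sides of a disk $y\in\mu_k$ inside a quadrilateral. So $\gamma$ has no waves, and its sequence of crossings with $\theta_{k-1}$ or $\theta_k$ is reduced in $\pi_1(H)$. A component that is a meridian of $H$ would belong to every $\mu_k$, and then $J$ would meet at most two runs. We may assume that there is none.

Identify $\pi_1(H)$ with $\pi_1((\R^2-\Z^2)/\Z^2)$. A disk $x$ has a direction $\bar x$, the kernel of its cohomology class. Since $\operatorname{Out}(\pi_1(H))=\mathrm{GL}_2(\Z)$, the tree dual to the lifts of a triple is equivariantly isomorphic to the tree dual to the edges of $Z$ in its three directions. Backward and forward seams pair the holes differently, so $\bar\sigma_k\ne\bar\tau_k$, and our triples give a path of Farey triangles without backtracking. Let $I_k$ be the closed arc of directions that is bounded by those of $\mu_k$ and contains $\bar\tau_k$. These arcs decrease as $k$ increases.

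Pull each component of $\gamma$ tight in the punctured torus. It becomes a chain of edges joined by small circular arcs around the puncture, or a single such arc. The crossings in the interior of an edge occur consecutively in the reduced crossing sequence, so they determine a subarc of $\gamma$.

For an edge $e$ of these chains, call $k$ \emph{critical} if $|\det(e,\bar x)|\le1$ for some $x\in\theta_{k-1}\cup\theta_k$. Otherwise call $k$ \emph{early} if $e\in I_k$ and \emph{late} if not. Since Farey edges do not cross, the early, critical, and late indices occur in that order. If $\bar x$ and $\bar x'$ are equal or adjacent to $e$, then every triangle between one containing $\bar x$ and one containing $\bar x'$ contains $\bar x$, $e$, or $\bar x'$. So the critical indices meet boundedly many runs.

Choose $e$ to become late first, and $e'$ to stay early longest. Apart from the critical indices of these two edges, $J$ consists of three intervals. On $J_1$ all edges are early. On $J_2$, $e$ is late and $e'$ is early. On $J_3$ all edges are late. (If there are no edges, take $J_3=J$.)

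\smallskip\noindent\textsl{The interval $J_2$.}
Unless $J_2$ meets at most two runs, it contains $k-1,k,k+1$ with $s_{k+1}=1$. Write $\mu_k=\{y,z\}$ with $y=\tau_{k-1}$, so that $\mu_{k-1}=\{\sigma_k,z\}$ and $\mu_{k+1}=\{y,\tau_k\}$. Choose primitive vectors with $\bar\tau_k=\bar y+\bar z$. Up to sign,
\[e=-\alpha\bar y+\beta\bar z,\qquad e'=\beta'\bar y+\alpha'\bar z,\qquad\alpha,\ \beta-\alpha,\ \alpha',\ \beta'-\alpha'\ge2.\]
Let $\omega$ and $\omega'$ be the subarcs of $\gamma$ spanned by their crossings with $\mu_k$. Then $\omega$ consists of backward seams and at least one $y$-diagonal, while $\omega'$ consists of forward seams and at least one $z$-diagonal. Each crosses both disks in its interior.

The two kinds of diagonal must lie in different quadrilaterals. We can therefore position the cycle so that one quadrilateral $A$ contains all arcs of $\omega$ and the other, $B$, contains all arcs of $\omega'$. On each of $y$ and $z$, the two sides give two divisions of the circle into arcs, $A^+\cup B^+$ and $A^-\cup B^-$. Both $A^+\cap A^-$ and $B^+\cap B^-$ are nonempty, so both are connected. We may thus slide the corners of the cycle until the divisions agree, without passing an interior crossing of $\omega$ or $\omega'$.

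Now $A$ and $B$ close up to one-holed tori $F_0$ and $F_1$. The ball $H-\mu_k$ is a product between $A$ and $B$, so $H=F\times I$. Both $\theta_{k-1}$ and $\theta_k$ are $F$-triples, and after sliding endpoints we have $\omega\subset F_0$ and $\omega'\subset F_1$.

For $i\ge k$ in $J_2$, let $\omega'_i$ be spanned by the crossings of $e'$ with $\mu_i$. Since $i$ is early, $\omega'_i$ contains a forward seam, and the first and last crossings of $e'$ with $\theta_i$ lie on $\mu_i$. In particular $\omega'_{i+1}\subset\omega'_i$. Suppose that $\theta_i$ is an $F$-triple and $\omega'_i\subset F_1$. Then a forward seam at $i+1$ lies in $F_1$, and cuts a corner from the square $F_1-\mu_{i+1}$. So $\tau_{i+1}$ is the product disk over a diagonal of this square. By induction all later triples of $J_2$ are $F$-triples. The same argument with $\omega$ handles the earlier ones.

\smallskip\noindent\textsl{The intervals $J_3$ and $J_1$.}
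Let $J_3=[k,j]$. A forward seam at $j$ cuts off a corner of a parallelogram of $\mu_j$, one whose directions are complementary to $I_j$. An arc that runs along part of an edge with direction outside $I_j$ cuts off a corner of the other kind, or joins opposite sides. So the forward seam lies in one circular arc.

That arc starts and ends in directions outside $I_k$, so it sweeps through two opposite sectors of $I_k$. With $\mu_k=\{y,z\}$ and $x=\tau_k$, we obtain a subarc of $\gamma$ with crossings $y,x,z,y,x,z$.

The arcs that go from one disk of $\theta_k$, across a second in a given direction, to the third differ only by Dehn twists about the second. Take any $F$ for which $\theta_k$ is an $F$-triple, and twist it about $x$, $y$, and $z$ until $\partial F$ follows our subarc. The two passages through $x$ are both backward seams, so they require the same twisting. Push the subarc into $F_1$. Its parts spanning the two sectors of $I_i$ are nested and contain forward seams, so the previous induction shows that $J_3$ is a product interval. Reversing the path gives the same for $J_1$.
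\end{proof}

Homma, Ochiai, and Takahashi~\cite{HOT} proved that a nonstandard genus-$2$ Heegaard diagram $(\mu;\nu)$ of $S^3$ has a $\mu$-wave missing $\nu$ or a $\nu$-wave missing $\mu$. Related uses of waves for tunnels appear in~\cite{Ishihara,Berge}.

\begin{lemma}\label{lem:back}
If $i$ is not in the first run, every nonseparating meridian $\delta$ of $W$ has a backward seam at $i$.
\end{lemma}

\begin{proof}
Both disks of $\mu=\mu_i$ meet every meridian of $W$. Call a pair $\nu$ in $W$ \emph{good} if no $\nu$-wave misses $\mu$. Surgery along such a wave reduces $|\mu\cap\nu|$, so good pairs exist. By~\cite{HOT} and Lemma~\ref{lem:arcs}(a), all $\mu$-seams of a good pair have the same slope. Fix a good pair $\nu_0$, and call this slope $\sigma$. We show that every $\delta$ has a $\mu$-seam of slope $\sigma$.

Let $\nu_0,\nu_1,\ldots$ be the pairs on a geodesic to a pair containing $\delta$. Consecutive pairs share a disk, so the slope remains $\sigma$ while they are good. If all are good we are done. Otherwise let $\nu_l=\{x',y\}$ be the first that is not, and write $\nu_{l-1}=\{x,y\}$.

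In a pair of pants bounded by $x,y,x'$, some arc of $\mu$ joins $y$ to $x'$. For otherwise every arc would have an end on $x$, and a wave at $x$ would miss $\mu$. Since $\nu_l$ is not good, all $\nu_l$-seams of $\mu$ then have slope $x$. Both disks of $\mu$ have such seams. So there is a rectangle with one side on each disk of $\mu$, the other two sides on $y$ and $x'$, and interior disjoint from $\mu$. Its side on $y$ is a $\mu$-seam of slope $\sigma$.

By Lemma~\ref{lem:arcs}(c), either $\delta\in\nu_l$, or $\delta$ is a curve or has a wave in $\Sigma-\nu_l$ of slope other than $x$. In each case it runs across the rectangle from one disk of $\mu$ to the other, as required.

Finally, $\delta_0$ misses $\xi_0$, which has a $\mu$-wave of slope $\sigma_i$. So $\sigma=\sigma_i$.
\end{proof}

Fix decompositions $R$ and $R'$ realizing $D(\tau)$, where $R$ contains a meridian $\delta$ of $W$.

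\begin{lemma}\label{lem:product}
Let $\theta_k,\ldots,\theta_j$ be all the $F$-triples on the principal path. Then either $j\le t$, or the number of runs meeting $[k,j]$ is $\lesssim1+d_{F_0}(R,R')+d_{F_1}(R,R')$.
\end{lemma}

\begin{proof}
If $\partial F$ bounds a disk in $W$, then $F$ and this disk form a Heegaard torus. The product disks are then middle tunnels of curves on this torus, so $j\le t$. Assume that it does not. Then $F_0$ and $F_1$ are incompressible in both handlebodies, and are cut by all meridians of both. The number of runs is $\lesssim1+d(\theta_k,\theta_j)$, measured in the Farey graph of $F$, since each new run changes the pivot of the path of triangles.

If $j<n$, then $\tau$ is a curve or has a wave in $\Sigma_{j+1}$ whose slope differs from those of the four seams of $\partial F$. It crosses at least two of them, so $\tau$ has an arc in $F_0$ or $F_1$ missing $\mu_{j+1}$. By Theorem~\ref{thm:MS} for $H$, both projections of $\tau$ are near $\theta_j$. This is also true if $j=n$. Likewise both projections of $\xi_0$ are near $\theta_k$. If $W$ is not $F_0\times I$, then $d_{F_0}(\delta,\xi_0)\le C$ and we are done.

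Otherwise $\partial F$ is a trefoil or figure-eight knot, with monodromy $\phi$ of trace $1$ or $3$. The projections of $\delta$ are near $u$ and $\phi u$ for some $u$, so
\[d_{F_0}(\delta,\tau)+d_{F_1}(\delta,\tau)\ge d(\theta_j,\phi\theta_j)-C.\]
The monodromy extends to a homeomorphism of $(S^3,H)$. It preserves the primitive subtree and fixes no pair of product disks. We may assume that $j>k$. If $\theta_{k+1}$ lay on the path from $\phi\theta_j$ to the primitive subtree, then $\phi$ would fix $\theta_{k+1}$ and $\mu_{k+1}$. So $\theta_{k+1}$ separates $\theta_j$ from $\phi\theta_j$, and $d(\theta_j,\phi\theta_j)\ge d(\theta_k,\theta_j)-C$.
\end{proof}

\begin{proposition}\label{prop:count}
The number of counted runs is $\lesssim1+D(\tau)$.
\end{proposition}

\begin{proof}
A pants path from $R$ to $R'$ gives a sequence $\gamma_0,\ldots,\gamma_m=\tau$ of successively disjoint curves, where $\gamma_0$ is a nonseparating meridian of $W$ and $m\lesssim1+D(\tau)$. Let $b_l$ be the first index at which $\gamma_l$ has a backward seam, or $n+1$ if there is none. Let $f_l$ be the last at which it has a forward seam, or $-1$. By Lemma~\ref{lem:arcs}(a), $b_m=n+1$. By Lemma~\ref{lem:back}, the intervals $[b_{l-1},b_l-1]$ cover all indices outside the first run.

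Lemma~\ref{lem:overlap} applies to $\gamma_{l-1}\cup\gamma_l$ on $[b_{l-1},f_l]$. For $f_l<i<b_l-1$, the curve $\gamma_l$ has no seam at $i$, so it misses a disk of $\mu_i$. These indices meet boundedly many runs. Indeed, by Lemma~\ref{lem:arcs}(d), $\gamma_l$ misses at most two nonseparating disks unless it is one itself. In that case, if it misses $x\in\mu_i$ and $x'\in\mu_{i'}$, then every pair in between contains $x$, $\gamma_l$, or $x'$.

So all indices are covered by $\lesssim1+D(\tau)$ runs and product intervals. Sum Lemma~\ref{lem:product} over the distinct $F$ that occur, and apply~\eqref{eq:MM}.
\end{proof}

\section{The sum of the costs}\label{sec:sum}

Let $\kappa$ be a nonseparating disk of $H$ and $S=\Sigma-\kappa$. The domains in $S$ are $S$ itself, the four-holed spheres $S-e$, and the tori $Y_v$. Write $Y'_v$ for the complementary torus in $\Sigma$, which contains $\kappa$. For a nonseparating curve $e\subset\Sigma$, call a domain \emph{$e$-exceptional} if it misses $e$, or misses a separating curve disjoint from $e$. For $e\subset S$, the exceptional domains in $S$ are $S-e$ and the $Y_v$ containing $e$.

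\begin{lemma}\label{lem:bounded}
If $\kappa$ is not primitive, then all meridians of $W$ cut each domain $Y\subset S$, and their projections are near each other. For the disk of the first run this also holds, unless $Y$ is $\delta_0$-exceptional, or $Y=Y_v$ and $W=Y_v\times I$.
\end{lemma}

\begin{proof}
In the first case no meridian misses $\kappa$. In the second, by Lemma~\ref{lem:arcs}(d), those that do are $\delta_0$ and the separating curves of $S$ missing it. A meridian that misses $Y$ either lies in $S$, or lies in $Y'_v$ and makes $\xi_v$ a meridian. If $W=Y_v\times I$, then $\kappa\subset Y'_v$ is primitive. Now apply Theorem~\ref{thm:MS}.
\end{proof}

\begin{lemma}\label{lem:gate}
For $P\in\Pa(S)$ and nonseparating $e\subset S$, there is $g_e(P)\in\E(e)$ that projects near $P$ in the $e$-exceptional domains of $S$, and near $e$ in the others.
\end{lemma}

\begin{proof}
The second condition holds throughout $\E(e)$. Suppose that $d_{Y_v}(e,P)$ is large for some exceptional $Y_v$. Take $\xi_v$ together with a projection of $P$ to $Y_v$. Every other exceptional domain overlaps $Y_v$ and has boundary disjoint from $e$, so Behrstock's inequality gives the first condition. If there is no such $v$, take $e$ together with a projection of $P$ to $S-e$.
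\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comb}]
By~\cite[Section~5]{CMtorus}, the $\theta_i$ with $0\le i\le t$ are $F$-triples, where $F$ is a punctured Heegaard torus. So they are near decompositions containing the meridian $\partial F$ of $W$. Concatenating the paths given by~\eqref{eq:run} for the counted runs shows that $D(\tau)\lesssim1+c(\tau)$.

For the converse, fix a run $[a,b]$. Put $P=\theta_{a-2}$, or $P=g_{\delta_0}(\theta_b)$ for the first run. Put $P'=\theta_b$, or $P'=g_\tau(P)$ for the last run. We claim that for each domain $Y\subset S$,
\begin{equation}\label{eq:proj}
d_Y(P,P')\le d_Y(R,R')+d_{Y'_v}(R,R')+C,
\end{equation}
where the middle term is present only if $Y=Y_v$ and $W=Y_v\times I$.

If the run is not last, then $\tau$ has a wave at each side of $\kappa$ missing $\theta_b$. These cut $S$ into two annuli, so $\tau$ projects near $P'$ in every $Y$. No $Y$ is $\tau$-exceptional in this case, since a nonseparating disk of $H$ that misses $\xi_v$ also misses $\kappa$. Similarly, if the run is not first, then $\xi_0$ projects near $P$ in every $Y$.

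By Lemma~\ref{lem:gate}, $d_Y(P,P')\le C$ in the $\delta_0$-exceptional domains of the first run and the $\tau$-exceptional domains of the last. In every other domain, $P'$, $\tau$, and $R'$ project near each other, and $P$ projects near $\xi_0$ or $\delta_0$. So Lemma~\ref{lem:bounded} gives~\eqref{eq:proj}, except when the run is first and $W=Y_v\times I$.

In that case, identify the slopes of $Y_v$ and $Y'_v$ using $W$. Both projections of $\delta_0$ are near $\kappa$. If each arc of $\tau\cap Y'_v$ crosses $\kappa$ at most once, then $\tau$ projects near $\kappa$ in $Y'_v$. The two projections of $\delta$ are near each other, so~\eqref{eq:proj} is the triangle inequality.

Otherwise $\tau$ contains the arc of $Y'_v-\kappa$ joining the two sides of $\kappa$. Its waves at $\kappa$ miss this arc, so they project to the meridian $y$ of $H$ in $Y_v$. Since $y$ and $\kappa$ form a basis of $H_1(W)$, they are Farey neighbors, and $d_Y(P,P')\le C$. This proves~\eqref{eq:proj}.

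If $a>0$, the wave of $\tau$ in $\Sigma_{a-1}$ shows that
\[d_{\Pa(S)}(\theta_{a-2},\theta_{a-1})\le d_{\Sigma_{a-1}}(P,P')+C.\]
So in all cases~\eqref{eq:run} bounds the cost of the run by $C(1+d_{\Pa(S)}(P,P'))$. Apply~\eqref{eq:MM} in $S$ with a large threshold, use~\eqref{eq:proj}, and sum over the counted runs. A domain misses at most two nonseparating disks of $H$, so it is used boundedly often. Therefore
\[c(\tau)\lesssim\#\{\text{counted runs}\}+\sum_Y[d_Y(R,R')]_k\lesssim1+D(\tau),\]
by Proposition~\ref{prop:count} and~\eqref{eq:MM} in $\Sigma$.
\end{proof}

\section{Volume and pants distance}\label{sec:volume}

For a nonhyperbolic manifold, $\vol$ will mean simplicial volume, normalized to agree with hyperbolic volume. It does not increase under Dehn filling~\cite{Thurston}. For a pants decomposition $Q$ on a genus-$2$ handlebody $V$, let $\vol(V,Q)$ be half the volume of the double of $V$ along the two pairs of pants.

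Volume is additive along essential pairs of pants. Indeed, in the geometric decomposition such a surface consists of vertical annuli and one pair of pants, which is horizontal or totally geodesic~\cite{Adams}. If $Q$ contains no meridian, then inserting Agol's octahedral blocks~\cite{Agol} along a pants path and Dehn filling gives
\begin{equation}\label{eq:lip}
\vol(V,Q')\le\vol(V,Q)+C\,d_{\Pa}(Q,Q').
\end{equation}

\begin{lemma}\label{lem:minimal}
Let $M=V_1\cup_\Sigma V_2$ be a genus-$2$ splitting of a closed hyperbolic manifold. There is a pants decomposition $Q$, containing no meridian of either side, with $\vol(V_1,Q)+\vol(V_2,Q)\lesssim\vol(M)$.
\end{lemma}

\begin{proof}
The left side is $\vol(M-Q)$. It suffices to find a uniform constant along a subsequence of any given sequence $(M_i,\Sigma^i)$. The splittings are strongly irreducible. By~\cite{KLS}, $\Sigma^i$ is isotopic to a minimal surface, or to the double of a one-sided minimal surface with a tube attached. The latter surface would be a Klein bottle, which negative curvature forbids. So we take $\Sigma^i$ minimal, with second fundamental form $\mathrm{II}$. By Gauss--Bonnet,
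\[\operatorname{area}(\Sigma^i)+\tfrac12\int|\mathrm{II}|^2=4\pi.\]

The surface carries $\pi_1(M_i)$, so it meets the thick part, and monotonicity gives area at least some $a_0>0$. It follows that $|\mathrm{II}|$ is uniformly bounded on the $\epsilon$-thick part, for each $\epsilon$. Otherwise rescaling would give a complete nonflat orientable minimal surface in $\R^3$ of total absolute curvature at most $4\pi-a_0$, whereas the least possible value is $4\pi$.

Base points with injectivity radius bounded below therefore give, along a subsequence, a complete minimal surface immersed in a geometric limit of the $M_i$. It has finite area and finite negative total curvature. By~\cite{Huber} it has finite type and total curvature $2\pi\chi$. So there are at most two sequences of such base points that diverge from each other in $\Sigma^i$. Take a maximal family, and let $\Sigma^\infty$ be the disjoint union of the limits. For each $\epsilon$, some compact part of $\Sigma^\infty$ accounts for all $\epsilon$-thick points of $\Sigma^i$ when $i$ is large.

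Each end of $\Sigma^\infty$ is homotopically nontrivial in the limit manifold. Otherwise it would lift to $\mathbb H^3$ and have infinite area. So a compact core of $\Sigma^\infty$ embeds in $\Sigma^i$ as an essential subsurface, whose boundary curves are nontrivial in $M_i$.

We claim that its complement consists of annuli. If not, a component with $\chi=-1$ lies in a Margulis tube $U$, which we may take disjoint from a smaller core. It is not a one-holed torus, since its boundary is nontrivial and $\pi_1(U)$ is abelian. Suppose that it is a pair of pants. Its boundary curves are parallel in $\Sigma^i$ to three disjoint essential curves on $\partial U$. As $\pi_1(U)$ is malnormal, they all represent $\pm g$ in $\pi_1(U)\cong\Z$ for a single $g\ne0$. Three such elements cannot sum to $0$, which proves the claim.

Complete the boundary curves to a pants decomposition $Q_i$ without meridians, adding one curve at a time. In a piece of positive genus, choose among three fixed curves that pairwise meet once. In a four-holed sphere, choose among three that pairwise meet twice. No two of the three are meridians of the same side: in the second case, surgery would make a boundary curve a meridian. After passing to a subsequence, $Q_i$ comes from a fixed multicurve of $\Sigma^\infty$.

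Put this multicurve in general position, so that its image in the limit has finitely many double points, with distinct tangents. The links $Q_i$ converge smoothly to it, so along a subsequence they resolve the double points in the same way. The double of the exterior of $Q_i$ is thus obtained from two copies of $M_i$ by a fixed modification of a region of bounded geometry. It has a metric with uniformly bounded curvature, and with volume at most $2\vol(M_i)$ plus a constant. Gromov's inequality~\cite{Gromov} bounds its simplicial volume by a constant times $\vol(M_i)$.
\end{proof}

Given a homomorphism from $\pi_1(\Sigma)$ to a torsion-free Kleinian group, call a multicurve \emph{$L$-short} if its components have translation length at most $L$. The homomorphism need not be injective.

\begin{lemma}\label{lem:connect}
For each $L$ there is $L'$ with the following property. If $B$ and $B'$ are $L$-short multicurves containing a multicurve $A$, then there is a path of $L'$-short pants decompositions containing $A$, from one containing $B$ to one containing $B'$.
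\end{lemma}

\begin{proof}
Triangulate $\Sigma$ with boundedly many vertices, so that annuli about the components of $B$ are subcomplexes. Take a map to the quotient manifold that is straight on triangles and collapses each annulus to a loop of length at most $L+1$. Do the same for $B'$, with the same vertices and the same map near $A$.

The two maps are joined by a family of straight maps, constant near $A$, obtained by moving images of vertices and flipping diagonals. To make a flip, cone the quadrilateral from its center, and move the image of the center from one diagonal to the other. All these maps have bounded area.

Add to each pulled-back metric the term $dy^2$ on the annuli $S^1\times[0,1]$. For the annuli not about $A$, let this term fade out before the family starts and fade in after it ends. Add also a very small multiple of a fixed metric. The result is a continuous path of metrics of bounded area, in which $A$ always has bounded extremal length. So does $B$ at the start and $B'$ at the end.

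In the uniformizing hyperbolic metrics, these multicurves extend to pants decompositions of bounded length. Two such decompositions at nearby times are joined by a path of decompositions of bounded length that contain $A$. Bounded hyperbolic length implies bounded extremal length. This bounds length in our metrics of bounded area, and hence in the quotient manifold.
\end{proof}

A curve on $\partial V$ is a \emph{power} if it represents a nontrivial proper power in the free group $G=\pi_1(V)$. Separating curves represent commutators, so they are never powers. The \emph{class} of a subsurface is its homomorphism to $G$, up to conjugation and homeomorphisms that preserve each oriented boundary curve.

\begin{lemma}\label{lem:power}
\begin{enumerate}
\item[(a)] A multicurve $A$ consisting of powers misses some meridian.
\item[(b)] Fix a nontrivial conjugacy class $\xi$ in $G$. There are boundedly many classes of one-holed tori that have boundary $\xi$ and contain no power. For a given power $a$, there are boundedly many classes of pairs of pants with boundary $\xi,a,a^{-1}$.
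\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose not. The frontier of the characteristic submanifold of $(V,A)$ is then a system of essential annuli, with boundary curves parallel to all components of $A$. Take a disk meeting these annuli minimally. An outermost arc boundary-compresses one of them to an essential disk missing $A$, a contradiction.

(b) By a theorem of Sela~\cite{Sela}, in the form given in~\cite[Section~1]{BF}, a nontrivial element of $G$ can be written as a commutator in only boundedly many ways, up to fractional Dehn twists. When no simple curve maps to a proper power, these are ordinary Dehn twists. This gives the first assertion.

By~(a), $a=z^k$ for some basis $z,u$ of $G$. A class of pants is determined by a cyclically reduced expression $z^kgz^{-k}g^{-1}$ for $\xi$, where $g$ begins and ends with powers of $u$. Let $f\colon\Z/2m\to\Z-\{0\}$ list the exponents of the syllables of $\xi$. The expression is determined by the position $p$ of $z^k$, and $f(p+j)=-f(p-j)$ whenever $m\nmid j$.

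If there are more than four such positions, choose two for which $j=2(p_2-p_1)$ is not divisible by $m$. Composing the two reflections gives $f(x+j)=f(x)$ for all but four $x$. For each position $p$ we have $f(p+j)\ne f(p-j)$, so $p$ or $p-j$ is one of the four. Hence there are at most eight positions.
\end{proof}

\begin{proposition}\label{prop:handlebody}
If $Q$ contains no meridian of $V$, then its distance from the decompositions containing a meridian is $\lesssim1+\vol(V,Q)$.
\end{proposition}

\begin{proof}
Every element of $\mathrm{Sp}(4,\Z)$ is a product of boundedly many root elements~\cite{Tavgen}. So it is induced by a product of boundedly many powers of Dehn twists about fixed curves. After moving $Q$ a bounded distance and using~\eqref{eq:lip}, we may therefore assume that its curves have homology classes $\alpha,\beta,\alpha+\beta$, with $\alpha,\beta$ a basis of $H_1(V)$.

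The curves then generate nonconjugate maximal cyclic subgroups, so $(V,Q)$ is a pared manifold. By Thurston's hyperbolization theorem, $G$ is a Kleinian group in which $Q$ is parabolic, and whose convex core has totally geodesic boundary and volume $\vol(V,Q)$. Put $\Lambda=1+\vol(V,Q)$. Below, ``short'' refers to a universal bound, which is increased a bounded number of times.

\smallskip\noindent\textsl{Step 1. There are $\lesssim\Lambda$ classes of incompressible pairs of pants with short boundary.}
The boundary elements $g,h,gh$ have bounded traces, so $g$ and $h$ are simultaneously conjugate to bounded matrices. They move some point a bounded distance, and we may project this point to the convex hull. Since they do not commute, the Margulis lemma bounds the injectivity radius there from below. The unit neighborhood of the convex core has volume $\lesssim\Lambda$, so the thick part of the core has a net of $\lesssim\Lambda$ points. Each accounts for boundedly many pairs $g,h$.

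\smallskip
Let $n(\xi)$ count the classes in Step~1 that have a boundary curve in the conjugacy class $\xi$, so that $\sum n(\xi)\lesssim\Lambda$. Let $Y$ be an incompressible one-holed torus with short boundary $\xi$. Cutting it along different short curves gives different classes, because $\xi$ generates its centralizer. By Lemma~\ref{lem:connect},
\begin{equation}\label{eq:slopes}
\text{two short curves in $Y$ have Farey distance }\lesssim n(\xi).
\end{equation}

\smallskip\noindent\textsl{Step 2. A power in such a torus is short.}
Write the power as $z^k$ with $k\ge2$, and $\xi=[z^k,w]$. We may assume that $z$ is loxodromic, with $\tr z=2\cosh\lambda$. Put $\gamma=\tr[z,w]-2$. Then
\[\tr\xi-2=\gamma\,\sinh^2(k\lambda)/\sinh^2\lambda.\]
A lower bound on $|\gamma|$ will therefore bound $|\operatorname{Re}k\lambda|$. If $|\gamma|\le1$, then Lemma~\ref{lem:connect}, applied to a doubled one-holed torus, gives a basis $x,y$ of $\langle z,w\rangle$ with $x$ short. J\o rgensen's inequality for $[x,y]$ and $x$ reads
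\[|\gamma(\gamma+4)|+|\gamma(\gamma+4-\tr^2x)|\ge1,\]
which gives the lower bound.

\smallskip\noindent\textsl{Step 3. Counting distances.}
Let $A$ be a possibly empty multicurve of powers. For $P\supset A$, let $h_A(P)$ be the distance to a decomposition containing a meridian, using only decompositions that contain $A$. Call $P$ \emph{terminal} if it contains a meridian, or a power not in $A$, or the boundary of a one-holed torus that contains a power but no curve of $A$. We claim that $h_A$ takes $\lesssim\Lambda$ values on short nonterminal decompositions.

Suppose that a homeomorphism of $\partial V$ fixes each curve of $A$ and preserves the homomorphism $\pi_1(\partial V-A)\to G$ up to conjugacy. Then it preserves $h_A$, since meridians are the curves in the kernel. Moreover, two homomorphisms that are conjugate on each piece of a decomposition differ by Dehn twists, provided that the cutting curves generate their centralizers.

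Suppose first that $P$ has no separating curve. Its two pairs of pants are exchanged by $\iota$, which extends over $V$. So the class of one of them, with the curves of $A$ labeled, determines $h_A(P)$. By Step~1 this gives $\lesssim\Lambda$ values.

Now suppose that $P$ has a separating curve in the conjugacy class $\xi$. By Lemma~\ref{lem:power}(b), there are boundedly many possibilities for the classes of the two pieces into which it cuts $\partial V-A$. For each possibility, \eqref{eq:slopes} confines $h_A(P)$ to an interval of length $\lesssim n(\xi)$. Summing over $\xi$ proves the claim.

\smallskip
To finish, let $P\supset A$ be short. By Lemmas~\ref{lem:power}(a) and~\ref{lem:connect}, a path of short decompositions containing $A$ leads from $P$ to one containing a meridian. Let $P^*$ be its first terminal vertex. Since $h_A$ changes by at most $1$ at each step, Step~3 gives $h_A(P)\le h_A(P^*)+C\Lambda$.

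If $P^*$ contains a meridian, then $h_A(P^*)=0$. Otherwise, by Step~2 and~\eqref{eq:slopes}, at most $C\Lambda$ further moves reach a short $P^{**}$ containing $A$ and a new power $b$. Then $h_A(P)\le h_{A\cup\{b\}}(P^{**})+C\Lambda$. Start with $P=Q$ and $A=\emptyset$. By Lemma~\ref{lem:power}(a), $A$ can grow at most twice, so $h_\emptyset(Q)\lesssim\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:geom}]
For the upper bound, change $R$ and $R'$ by at most one move each, so that both contain separating curves that compress to their respective sides in the knot exterior. Drill out the cores of the solid tori so cut off. Each side, with its pants decomposition, now has a fixed homeomorphism type. The gluing map is a product of $\lesssim1+D(\tau)$ powers of Dehn twists about curves from a fixed list, and each power is a Dehn surgery. So the knot exterior is a Dehn filling of a manifold made of $\lesssim1+D(\tau)$ tetrahedra.

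For the lower bound, let $M$ be a hyperbolic filling of the exterior along a slope $r$, so that $\vol(M)\le\vol(S^3-K)$. By Lemma~\ref{lem:minimal} and Proposition~\ref{prop:handlebody}, there are decompositions $P$ and $P'$ at distance $\lesssim\vol(S^3-K)$, where $P$ contains a meridian of $W$ and $P'$ contains a meridian $e$ of the other handlebody.

Project to $\Pa(\Sigma-\tau)$, and then to the Farey graph of the boundary torus by forgetting the punctures. Both maps are coarsely Lipschitz. By Lemma~\ref{lem:bounded} and~\eqref{eq:MM}, the image of $P$ lies in a bounded set that does not depend on $r$. If $e$ is neither $\tau$ nor a separating curve missing $\tau$, then by Lemma~\ref{lem:arcs}(d) it is a curve or has an arc of slope $r$. The image of $P'$ is then near $r$. This is impossible when $r$ is far enough from the bounded set, so $D(\tau)\le d_{\Pa}(P,P')$.
\end{proof}

\section{Applications}\label{sec:app}

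Throughout, $K$ is hyperbolic. Put $\ell(m)=d(\infty,m)$, the least length of a continued fraction for $m$. This is also defined for $m_0\in\mathbb Q/\Z$.

\begin{corollary}\label{cor:explicit}
For a universal constant $C$,
\[\sum_{i>t}s_i+\sum_{i>t}\max\{0,\ell(m_i)-C\}\ \lesssim\ \vol(S^3-K)\ \lesssim\ \sum_{i>t}\ell(m_i).\]
If every counted run has length at most $B$, then the volume is comparable to $\sum_{i>t}\ell(m_i)$, with constants depending only on $B$.
\end{corollary}

\begin{proof}
For the upper bound, join $\theta_t,\ldots,\theta_n$ by Farey geodesics in the $\Sigma_i$. For the lower bound, each $i>t$ with $s_i=1$ begins a counted run. Also, $\xi_0$ and $\tau$ project near $\sigma_i$ and $\tau_i$ in $\Sigma_i$. So Lemma~\ref{lem:bounded} gives $d_{\Sigma_i}(R,R')\ge\ell(m_i)-C$, and~\eqref{eq:MM} applies. The last statement follows because $n-t$ is at most $B$ times the number of counted runs.
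\end{proof}

For $n=0$ this recovers the estimate for $2$-bridge knots in~\cite{GF}, without its explicit constants.

The depth of a tunnel is its distance from the primitive disks in the complex of nonseparating disks. Middle tunnels of torus knots have unbounded depth and volume zero~\cite{CMdepth}. They turn out to be the only source of large depth at small volume.

\begin{corollary}
$\depth(\tau)\le\depth(\tau_t)+C\vol(S^3-K)$, where the first term on the right is $0$ if $t=-1$.
\end{corollary}

\begin{proof}
Every disk in the triples $\theta_{a-1},\ldots,\theta_b$ of a run is equal to or disjoint from its disk $\kappa$. So each counted run increases depth by at most $2$.
\end{proof}

\end{document}
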